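\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{Conv}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title[Geometric transitions via weighted tropical cycles]{Geometric transitions via weighted tropical cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
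Casta\~no-Bernard and Matessi proved that a tropical $2$-cycle through a set of nodes kills the obstructions to resolving a conifold and to smoothing its mirror. We treat tropical $3$-manifolds with arbitrary positive singularities and allow cycles to carry weights. We show that the two obstructions coincide, that weighted cycles detect them exactly, and that they vanish if and only if the smoothing and the resolution exist as a Legendre dual pair of polarized tropical manifolds. The construction of this pair works in all dimensions. For conifolds we identify the lattices of relations over $\Z$, which gives a weighted form of the conjecture of Casta\~no-Bernard and Matessi. Without weights the conjecture is false: we give a counterexample on $S^3$ with $48$ nodes.
\end{abstract}

\maketitle

\section{Introduction}

In the program of Gross and Siebert \cite{GS1,GS2}, a mirror pair of Calabi-Yau threefolds is encoded by a polarized tropical manifold $B$ and its discrete Legendre transform $\check B$. When the singularities of $B$ are worse than simple, one expects singular threefolds, and Morrison \cite{Mo} predicts that smoothing one of them amounts to resolving the other. Both operations are globally obstructed. Casta\~no-Bernard and Matessi \cite{CBM} examined the case of nodes. Their main theorem says that both obstructions vanish for the set of nodes lying on a tropical $2$-cycle. In this article we allow arbitrary positive singularities, isolated or not, and we let the cycles carry weights. Their implication then becomes an equivalence, and a cycle actually produces the tropical smoothing and resolution.

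The local choices involved in a smoothing are recorded by what we call a \emph{smooth splitting} $\cT$. It consists of triangulations and Minkowski decompositions of the monodromy polygons of $B$. It determines two $6$-manifolds with dual torus fibrations, the topological smoothing $X_\cT$ and the topological resolution $\check X_\cT$ of the mirror. It also determines finitely many \emph{exceptional segments} $e\subset B$. Each of them carries a vanishing class $L_e$ in $H_3(X_\cT)$ and an exceptional class $C_e$ in $H_2(\check X_\cT)$.

\begin{mthm}
Let $(B,\cP,\phi)$ be a closed, connected, oriented, positive polarized tropical $3$-manifold. Suppose that its discriminant locus has a vertex of valency at least three, or more generally that $b_1(B)=0$. For a smooth splitting $\cT$ the following are equivalent:
\begin{itemize}
\item[a)] some weighted tropical $2$-cycle has positive degree at every exceptional segment;
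\item[b)] the $C_e$ satisfy no non-trivial relation with non-negative coefficients in $H_2(\check X_\cT,\Q)$;
\item[c)] the $L_e$ satisfy no such relation in $H_3(X_\cT,\Q)$ modulo the class of the fibre;
\item[d)] $\cT$ is realized by a smooth polarized tropical manifold refining $B$.
\end{itemize}
\end{mthm}

The equivalence of (a), (b) and (c) comes from an equality of lattices over $\Z$ (Theorem \ref{lattices}). In case (d), the reconstruction theorem of \cite{GS2} applies to the refinement and to its Legendre dual.

\subsection{Conifold transitions.}
A linear relation among homology classes is \emph{good} if none of its coefficients is zero. By Friedman \cite{Fr} and Tian \cite{Ti}, complex smoothings of nodal Calabi-Yau threefolds are governed by good relations among exceptional curves. By Smith, Thomas and Yau \cite{STY}, symplectic resolutions are governed by good relations among vanishing cycles. In \cite{CBM}, a set of nodes of a tropical conifold is called \emph{$\omega$-related} if its vanishing cycles satisfy a good relation, and \emph{$\C$-related} if the exceptional curves of the mirror do. It is \emph{related} if it is the set of nodes which do not cancel in a sum of tropical $2$-cycles. Conjecture 8.3 of \cite{CBM} asserts (i) that the three notions agree, and (ii) that tropical $2$-cycles decide whether the nodes can be tropically resolved. The authors allow that their definition of a cycle might need refining. They leave open whether $\omega$-related nodes can always be tropically resolved.

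\subsection{Earlier work.}
Tropical resolutions of some special configurations of nodes are constructed in \cite[\S 8]{CBM}. Lau \cite{Lau} extended the method to orbi-conifold degenerations of Schoen's threefold. Ruddat \cite{Ru} developed a homology theory for tropical cycles, and we adopt his homological reading of them. Our use of the Leray spectral sequence and of sections follows Gross \cite{G1,G2}.

The existence result closest to ours is due to Prince \cite{Pr}. Building on \cite{G4,HZ}, he treats boundaries of reflexive $4$-polytopes. He constructs a polarization when the Minkowski decompositions admit convex functions with matching slopes, and he proposes that this condition reflects a true geometric obstruction. For nodal toric hypersurfaces such a criterion goes back to Batyrev and Kreuzer \cite{BK}; see \cite{Wu} for recent complex-analytic results which include del Pezzo cones. The heights and levels of \S\ref{cycles} generalize Prince's functions and slopes. Our criterion needs no ambient polytope, is necessary as well as sufficient, and agrees with the topological obstructions on both sides of the mirror.

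\subsection{Summary of the results.}
Section \ref{setup} introduces splittings. In Section \ref{parallel} we prove a Bochner theorem for tropical $3$-manifolds. It shows that a single vertex of the discriminant forces $b_1(B)=0$. Section \ref{cycles} compares weighted cycles with the topological obstructions. In Section \ref{refinements} we describe the polarized refinements of a positive tropical manifold of any dimension (Theorem \ref{lifts}), and we complete the proof of the Main Theorem.

In Section \ref{conifolds} we specialize to conifolds, with no hypothesis beyond those of \cite[Theorem 7.3]{CBM}. A set of nodes is $\omega$-related if and only if it is $\C$-related, if and only if it is detected by a weighted cycle, if and only if it can be tropically resolved (Theorem \ref{nodes}). Moreover every tropical conifold can be made smooth by smoothing some nodes and resolving the others (Corollary \ref{always}). In Section \ref{example} we show that weights are necessary: part (i) of the conjecture is false as stated.

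Two points about scope. As in \cite{CBM}, the $6$-manifolds are Gross's topological models, and we do not compare them with algebraic varieties. Also, the procedure of \cite[\S 8]{CBM} cuts each cell containing a node into just two pieces. Our refinements change the discriminant in the same way but may cut these cells further, and we prove part (ii) of the conjecture in this sense.

\subsection*{Notations.}
We write $\Lambda_\tau$ for the lattice tangent to a cell $\tau$, and $\conv$ for the convex hull. A \emph{wall} is a cell of codimension one. We always subdivide $B$, so that $X_B$ is smoothed and $X_{\check B}$ is resolved. This exchanges the names of $B$ and $\check B$ with respect to \cite[\S\S 7--8]{CBM}. Homology has integer coefficients unless indicated.

\section{Tropical manifolds and their splittings}\label{setup}

\subsection{Gluings.}
We refer to \cite{GS1,GS2} for the foundations. A polarized tropical manifold $(B,\cP,\phi)$ is a closed connected $n$-manifold, decomposed into embedded lattice polytopes, with a fan structure at each vertex. All vertices of a cell $\tau$ induce the same quotient fan $\Sigma_\tau$. The polarization consists of integral piecewise linear functions $\phi_v$ on the fans $\Sigma_v$, given up to linear functions. Their kink $k_\rho$ along a wall $\rho$ is positive and is the same at all vertices of $\rho$. We denote by $\Delta$ the discriminant locus, by $\iota:B_0=B-\Delta\to B$ the inclusion, and by $\Lambda$, $\Lambda^*$ the local systems of integral vectors and covectors on $B_0$.

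Let $\rho$ be a wall between maximal cells $\sigma$ and $\sigma'$, with primitive conormal $\nu_\rho$. Fix $\xi\in\Lambda_\sigma$ and $\xi'\in\Lambda_{\sigma'}$ pointing into these cells, at lattice height one over $\rho$. A chart across $\rho$ is determined by the vector
\[ m=\xi+\xi'\in\Lambda_\rho, \]
computed in that chart. We call $m$ the \emph{gluing}. Another choice of $\xi,\xi'$ translates all gluings by the same vector. A loop which crosses $\rho$ with gluing $m$ and returns with gluing $m'$ has monodromy
\begin{equation}\label{mon}
x\mapsto x\pm\inner{\nu_\rho}{x}(m'-m).
\end{equation}
If $u$ is continuous and affine on each side, its kink in the chart $m$ is
\begin{equation}\label{kink}
du|_\sigma(\xi)+du|_{\sigma'}(\xi')-du|_\rho(m).
\end{equation}

Each vertex $v$ of $\rho$ gives a gluing $m_\rho(v)$. We always assume that $B$ is \emph{positive}. This means that for every edge $\omega=[v,w]$ of $\rho$, with primitive direction $d$ from $v$ to $w$,
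\[ m_\rho(w)-m_\rho(v)=\kappa_{\omega\rho}\,d,\qquad \kappa_{\omega\rho}\geq 0. \]
Then $\check B$ is positive too \cite[\S 1.5]{GS1}. The \emph{monodromy polytope} of $\rho$ is $M_\rho=\conv\{m_\rho(v)\}$. The following standard fact shows that each face of $\rho$ determines a parallel face of $M_\rho$.

\begin{lem}\label{summand}
Let $E$ be a pointed polyhedron with recession cone $R$. Let $p$ be a map on its vertices such that $p(w')-p(w)\in\R_{\geq0}(w'-w)$ for every bounded edge $[w,w']$, and put $P=\conv\{p(w)\}+R$. A linear form which is maximal on $E$ at $w$ is maximal on $P$ at $p(w)$. Hence the $p(w)$ are the vertices of $P$ and the normal fan of $E$ refines that of $P$. The fans coincide if $p(w')\neq p(w)$ for every bounded edge.
\end{lem}

\begin{proof}
Any vertex is joined to $w$ by an edge path along which the form does not decrease. It does not decrease along the image of this path either.
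\end{proof}

\begin{defi}
A \emph{refinement} of $B$ is a positive polarized tropical manifold $(B',\cP',\phi')$ such that $\cP'$ is a rational subdivision of $\cP$, and the charts on the maximal cells and at the vertices of $\cP$ are unchanged. As in \cite[Remark 8.4]{CBM}, we rescale to make $\cP'$ integral.
\end{defi}

\subsection{Splittings.}
Let $n=3$. Coorient the walls around an edge $\omega$ cyclically. Since there are charts at both ends of $\omega$, formula (\ref{mon}) gives $\sum_\rho\kappa_{\omega\rho}\nu_\rho=0$. The terms of this sum are the edge vectors of a lattice polygon $\check M_\omega$. Here and below a polygon may degenerate to a segment or a point.

\begin{defi}
A \emph{splitting} $\cT$ of $B$ consists of
\begin{itemize}
\item[i)] a lattice subdivision $\cT_\rho$ of each $M_\rho$;
\item[ii)] a lattice Minkowski decomposition $\check M_\omega=Q_1+\dots+Q_r$ for each edge, with $\dim Q_i\geq1$ and with the summands ordered along $\omega$.
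\end{itemize}
All edges of the $\cT_\rho$ and of the $Q_i$ are required to be primitive. The splitting is \emph{smooth} if all its two-dimensional pieces are unimodular triangles.
\end{defi}

A splitting defines a graph $\Delta_\cT$ as follows. Mark points $x_1,\dots,x_r$ in this order on $\omega$. In each wall $\rho$ draw the graph dual to $\cT_\rho$; if $M_\rho$ is a segment this is a family of disjoint arcs. It has $\kappa_{\omega\rho}$ legs pointing to $\omega$. Attach them to the $\kappa_{\omega\rho}$ points $x_i$ for which $\nu_\rho$ is an edge vector of $Q_i$.

We call the components of $\rho-\Delta_\cT$ \emph{regions} and those of $\omega-\Delta_\cT$ \emph{intervals}. Regions correspond to the vertices $m$ of $\cT_\rho$, and across the region $m$ we use the gluing $m$. The edge vectors of each $Q_i$ sum to zero, so by (\ref{mon}) there is no monodromy around any interval. We obtain an affine manifold $B_\cT$ with discriminant $\Delta_\cT$. We say that a refinement \emph{realizes} $\cT$ if its underlying affine manifold with singularities is $B_\cT$, for some drawing of the graph. If $\cT$ is smooth, then $\Delta_\cT$ has only the standard edges and the standard positive and negative vertices. Such a refinement is therefore smooth, that is, positive and simple \cite[\S 2.9]{CBM}.

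The set $\cE$ of \emph{exceptional segments} consists of the edges of $\Delta_\cT$ dual to interior edges of the two-dimensional $\cT_\rho$ (type I) and of the segments $[x_i,x_{i+1}]$ (type II).

As motivation, $\cT_\rho$ describes a crepant resolution of a toric singularity of the mirror, and (ii) describes a smoothing of a toric singularity in the manner of Altmann \cite{Al}. See \cite{G3} for these local models and their duals.

\subsection{Torus fibrations.}\label{fibrations}
Let $B$ be oriented and $\cT$ smooth. By \cite[\S 2]{G2} (see also \cite[\S 3]{CBM}), the bundles $T^*B_0/\Lambda^*$ and $TB_0/\Lambda$ of $B_\cT$ extend to fibrations of closed oriented topological $6$-manifolds
\[ f:X_\cT\to B,\qquad \check f:\check X_\cT\to B. \]
We use three of their properties. They have sections. Over a tube around an edge of $\Delta_\cT$, the monodromy invariant $2$-torus acts on the total space, preserving the fibres. Finally they are $\Z$-simple, that is, their higher direct images are pushed forward from $B_0$. In particular
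\begin{equation}\label{simple}
R^2f_*\Z=R^1\check f_*\Z=\iota_*\Lambda^*,\qquad R^2\check f_*\Z=\iota_*\Lambda,\qquad R^3f_*\Z=\Z.
\end{equation}

\section{Parallel forms}\label{parallel}

A parallel $1$-form on $B_0$ restricts to a constant form on each cell, so it has a class in $H^1(B,\R)$.

\begin{thm}\label{bochner}
Let $B$ be a positive polarized tropical $3$-manifold.
\begin{itemize}
\item[i)] Every class in $H^1(B,\R)$ contains exactly one parallel $1$-form.
\item[ii)] If some $M_\rho$ or $\check M_\omega$ is two-dimensional, then $b_1(B)=0$.
\end{itemize}
\end{thm}

The hypothesis in (ii) says that $\Delta$ has a vertex of valency at least three. The proof imitates the use of the Hodge index theorem in K\"ahler geometry. We need the following form of Minkowski's inequality \cite[Theorem 2.4 and Appendix]{Iz}. The volume $V$ of a convex polytope of dimension at least two, simple or not, is a $C^2$ function of the support numbers of its facets. Its Hessian has exactly one positive eigenvalue, and the kernel consists of the translations. Since $V$ is homogeneous, it follows that for any linear variation of the support numbers
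\begin{equation}\label{mink}
V'(0)=0\ \Longrightarrow\ V''(0)\leq0,\ \text{ with equality only for translations.}
\end{equation}

\begin{proof}
Suppose that a parallel form is exact. Its primitive has a maximum at a vertex, and is affine near that vertex. So the form vanishes, which proves uniqueness.

\medskip
{\it Step 1: a harmonic cocycle.} Let $\ell_\omega$ be the lattice length of an edge $\omega$, and $a_\omega$ the lattice area of the dual polygon $\check\omega$. Write the value of a cellular cocycle on $\omega$, oriented away from $v$, as $\ell_\omega s_{v\omega}$. In the given class choose the cocycle which minimizes $\sum_\omega a_\omega\ell_\omega s_{v\omega}^2$. Then $\sum_{\omega\ni v}a_\omega s_{v\omega}=0$ for every $v$.

The facets of the dual polytope $\check v$ are the $\check\omega$ with $\omega\ni v$, and its edges have lattice lengths $k_\rho$. Increase the support number of $\check\omega$ by $ts_{v\omega}$. Let $V_v(t)$ be the resulting volume and $a_{v\omega}(t)$ the areas of the facets. Then $V_v'=\sum_\omega s_{v\omega}a_{v\omega}$, so $V_v'(0)=0$.

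For $v\in\rho$, let $y_{v\rho}$ be the linear form on $\Lambda_\rho$ with values $s_{v\omega}$ on the primitive directions of the two edges of $\rho$ at $v$. For $\omega\subset\rho$, choose $\eta_{\rho\omega}\in\Lambda_\rho$ pointing into $\rho$ at height one over $\omega$. Orient $\rho$, identify a vector $x$ with the form $\det(x,\cdot)$, and move each vertex $v$ of $\rho$ with velocity $y_{v\rho}$. A counterclockwise edge $\omega=[v,w]$ stays parallel to itself. Its support number changes at the rate $s_{v\omega}$ and its length at the rate $(y_{w\rho}-y_{v\rho})(\eta_{\rho\omega})$. Hence the area $A_\rho(t)$ satisfies
\[ A_\rho'(0)=\sum_{\omega\subset\rho}\ell_\omega s_{v\omega}=0,\qquad A_\rho''(0)=\sum_{\omega\subset\rho}s_{v\omega}\,(y_{w\rho}-y_{v\rho})(\eta_{\rho\omega}). \]

\medskip
{\it Step 2: a Weitzenb\"ock formula.} Let $\omega=[v,w]$ have primitive direction $d$, and put $s=s_{v\omega}=-s_{w\omega}$. The polygon $\check\omega$ closes up. So $\sum_{\rho\supset\omega}k_\rho\eta_{\rho\omega}$ equals $b_vd$ in the chart at $v$ and $b_wd$ in the chart at $w$, for some numbers $b_v,b_w$. Translate the moving facet back to its original plane by a covector with value $ts$ on $d$. This gives
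\[ a_{v\omega}'(0)=\sum_{\rho\supset\omega}k_\rho\,y_{v\rho}(\eta_{\rho\omega})-sb_v,\qquad a_{w\omega}'(0)=\sum_{\rho\supset\omega}k_\rho\,y_{w\rho}(\eta_{\rho\omega})-sb_w. \]
Summing $s\,(a_{v\omega}'(0)-a_{w\omega}'(0))$ over all edges we find
\begin{equation}\label{weitz}
\sum_vV_v''(0)+\sum_\rho k_\rho A_\rho''(0)=\sum_{\omega=[v,w]}(b_w-b_v)\,s_{v\omega}^2 .
\end{equation}
The change from the chart at $v$ to the chart at $w$ has the form $x\mapsto x+\chi(x)d$. Here $\chi$ is piecewise linear on $\Sigma_\omega$ with kinks $\kappa_{\omega\rho}\geq0$, so it is convex. After subtracting a linear function we may assume $\chi\geq0$. Therefore $b_w-b_v=\sum_\rho k_\rho\chi(\eta_{\rho\omega})\geq0$.

By (\ref{mink}), all terms on the left of (\ref{weitz}) vanish and all the variations are translations. Thus at each $v$ there is a covector $\alpha_v$ with values $s_{v\omega}$ on the edge directions, and $\alpha_v|_\rho=y_{v\rho}$ does not depend on $v\in\rho$. If $[v,w]$ is an edge of a maximal cell $\sigma$, then $\alpha_v$ and $\alpha_w$ agree on two adjacent facets of $\sigma$, hence on $\sigma$. So the $\alpha_v$ define a parallel form in the given class. This proves (i).

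\medskip
{\it Step 3: proof of (ii).} Represent a non-zero class by a parallel form $\alpha$ on $B$. Represent it also by a parallel form on $\check B$, that is, by a parallel vector field $\zeta$ on $B$. On the universal cover their primitives $u$ and $\check u$ differ by a bounded function. A generic trajectory of $\zeta$ misses the $1$-skeleton and crosses infinitely many walls transversally. At a crossing of $\rho$, the value of $\check u$ at the barycenter of the current cell changes by $k_\rho|\inner{\nu_\rho}{\zeta}|$, always with the same sign. Only finitely many such numbers occur. So $\check u$, and hence $u$, is unbounded along the trajectory. Thus $\alpha(\zeta)\neq0$.

If $\dim M_\rho=2$, invariance under (\ref{mon}) shows that $\alpha$ vanishes on $\Lambda_\rho$ and that $\zeta$ is tangent to $\rho$. If $\dim\check M_\omega=2$, the same holds with $\omega$ in place of $\rho$. In both cases $\alpha(\zeta)=0$, a contradiction.
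\end{proof}

\section{Weighted tropical $2$-cycles}\label{cycles}

In this section $B$ is oriented of dimension $3$, and $\cT$ is a splitting. The symbols $\Delta$, $B_0$ and $\Lambda$ refer to $B_\cT$.

\subsection{Cycles and their degrees.}

\begin{defi}\label{defcycle}
A \emph{weighted tropical $2$-cycle} $z$ assigns an integral covector $z_{\rho,m}$ to each region $m$ of each cooriented wall $\rho$. The covector changes sign with the coorientation, and
\begin{itemize}
\item[a)] the weights of the regions around each interval sum to zero;
\item[b)] the restriction of $z_{\rho,m}$ to $\Lambda_\rho$ does not depend on $m$.
\end{itemize}
\end{defi}

Covectors on $B$ are vectors on $\check B$. So, as in \cite[Definition 7.2]{CBM}, $z$ is a balanced surface in the mirror which carries a parallel vector field and has boundary on $\Delta$. We no longer ask the field to be primitive, and we do not restrict the local shape of the surface.

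By Poincar\'e duality, the chains satisfying (a) represent all classes of $H_2^{BM}(B_0,\Lambda^*)=H^1(B_0,\Lambda^*)$. If $T$ is the monodromy of $\Lambda^*$ around an edge of $\Delta$ in $\rho$, the image of $T-1$ is $\Z\nu_\rho$. So (b) says that the class vanishes on the meridians of $\Delta$. For $U\subset B$ open, put
\[ H(U)=\{z\in H^1(U-\Delta,\Lambda^*)\mid z\text{ vanishes on all meridians}\}. \]
The classes of weighted cycles form the group $H(B_\cT)$. In particular nothing is lost by placing the cycles in the $2$-skeleton.

Coorient $\rho$ from $\sigma$ to $\sigma'$. The \emph{heights} of $z$ are the integers $c_\rho(m)=z_{\rho,m}(\xi)$. The maps $\theta_m(y)=y+z_{\rho,m}$, computed in the chart $m$, send covectors on $\sigma$ to covectors on $\sigma'$. They define the flat affine bundle on $B_0$ with class $z$. We have
\[ \theta_m^{-1}(y)(\xi)=\inner{y}{m}-c_\rho(m)-y(\xi'). \]
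Hence the holonomy of this bundle around the edge of $\Delta$ between regions $m$ and $m+d$ is
\begin{equation}\label{hol}
y\mapsto y\pm(\inner{y}{d}-t)\,\nu_\rho,\qquad t=c_\rho(m+d)-c_\rho(m).
\end{equation}
Now let $\omega$ be an edge of $\cP$ with direction $d$. The $\theta_m$ act on the coordinate $\inner{y}{d}$ by translations. These are independent of $m$ and compose to the identity around $\omega$. So the numbers $t$ of all the legs ending on $\omega$ may be viewed as points of one affine line. We call them the \emph{levels} of the legs.

\begin{defi}
The cycle $z$ is \emph{Cartier} if each $c_\rho$ is affine on every cell of $\cT_\rho$, and all legs ending at a point $x_i$ have the same level $t_i$. Its \emph{degree} $\deg_ez$ at a segment of type I is then the kink of $c_\rho$ along the dual edge of $\cT_\rho$, counted positively if $c_\rho$ is convex. At $e=[x_i,x_{i+1}]$ it is $t_{i+1}-t_i$.
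\end{defi}

Changing $\xi$, $\xi'$, the coorientation or the representative of the class changes $c_\rho$ by an affine function and preserves differences of levels. So degrees are well defined, including their signs. Let $U_e$ be a regular neighborhood of $e\in\cE$.

\begin{lem}\label{local}
\begin{itemize}
\item[i)] Let $U$ be a regular neighborhood of a vertex of $\Delta$ inside a wall, or of a segment of type I. The heights identify $H(U)$ with the integer functions on the set of regions meeting $U$, modulo affine functions.
\item[ii)] Let $U$ be a regular neighborhood of $x_i$ or of $[x_i,x_{i+1}]$. The levels identify $H(U)$ with the families of integers $t_l$, indexed by the legs $l$, such that $\sum_lt_l\nu_l=0$ at each marked point, modulo a common shift.
\item[iii)] Let $\cT$ be smooth. Then all cycles are Cartier, $\deg_e:H(U_e)\to\Z$ is an isomorphism, and $H(U)=H^1(U,\iota_*\Lambda^*)$ for every open set $U$.
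\end{itemize}
\end{lem}

\begin{proof}
(i) After adding a boundary, the common restriction of the weights to $\Lambda_\rho$ is zero. The weights are then determined by the heights, which are arbitrary. The remaining boundaries come from covectors $y$ on $\sigma$ and $y'$ on $\sigma'$ which agree on $\rho$. Their heights $\inner{y'}{m}-y'(\xi')-y(\xi)$ are exactly the integral affine functions of $m$.

(ii) The group $\pi_1(U-\Delta)$ is generated by the meridians of the legs. There is one relation for each marked point, namely that the product of its meridians is trivial. The maps (\ref{hol}) commute, so the relation amounts to $\sum t_l\nu_l=0$. Conjugation by a translation shifts all levels equally.

(iii) If $Q_i$ is a triangle or a segment, the relation in (ii) says that the levels at $x_i$ are equal. Any integer function on the vertices of a unimodular triangle is integral affine. This gives the first two claims, and shows that $H$ vanishes on a small ball around any point. The last claim follows from the exact sequence
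\[ 0\to H^1(U,\iota_*\Lambda^*)\to H^1(U-\Delta,\Lambda^*)\to H^0(U,R^1\iota_*\Lambda^*).\qedhere \]
\end{proof}

\subsection{Exceptional and vanishing classes.}
Let $\cT$ be smooth and let $U$ be open and connected. Write $H^k_0$ for the group of classes which vanish on a smooth fibre. By (\ref{simple}) and Lemma \ref{local}, the Leray spectral sequences give maps
\begin{equation}\label{leray}
H^2_0(\check f^{-1}U)\longrightarrow H(U)\longleftarrow H^3_0(f^{-1}U),
\end{equation}
compatible with restriction. On $U_e$ the direct images have the same cohomology as on the segment $e$, so they have none above degree one. Hence for $U=U_e$ both maps are isomorphisms. By the universal coefficient theorem, $H_2(\check f^{-1}U_e)$ and $H_3(f^{-1}U_e)$ become infinite cyclic when we divide by the homology of a smooth fibre and then by torsion. We define $C_e$ and $L_e$ as the generators for which evaluation on $H^2_0$ and $H^3_0$ equals $\deg_e$. For a node they are the exceptional curve and the vanishing sphere, as we check in \S\ref{conifolds}.

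\begin{thm}\label{lattices}
Let $b_1(B)=0$ and let $\cT$ be smooth. Then $H^2(\check X_\cT)=H^2_0(\check X_\cT)$, and the following subgroups of $\Z^{\cE}$ coincide:
\[ \{(\deg_ez)\mid z\in H(B_\cT)\},\quad \{(\inner{D}{C_e})\mid D\in H^2(\check X_\cT)\},\quad \{(\inner{Z}{L_e})\mid Z\in H^3_0(X_\cT)\}. \]
\end{thm}

\begin{proof}
A parallel vector field on $B_\cT$ is also parallel on $B$, since the charts on the maximal cells and at the vertices are the same. It vanishes by Theorem \ref{bochner}(i) applied to $\check B$. So $H^0(B,R^2\check f_*\Z)=0$, which gives the first claim.

It remains to show that the maps (\ref{leray}) are onto for $U=B$. The section of $\check f$ makes $H^3(B)\to H^3(\check X_\cT)$ injective. So the differential $H^1(B,R^1\check f_*\Z)\to H^3(B)$ vanishes, and the first map is onto.

For the second map we construct a section of $f$ from a class $z\in H(B_\cT)$. Fix a section $s_0$. Over $B_0$, or over a subcomplex of it, the difference from $s_0$ identifies homotopy classes of sections with $H^1(\,\cdot\,,\Lambda^*)$. Let $V$ be a closed regular neighborhood of $\Delta$. The restriction of $z$ lies in $H^1(V,\iota_*\Lambda^*)=H^1(\Delta,\iota_*\Lambda^*)$. It is therefore represented by a cochain which assigns a monodromy invariant covector to each edge of $\Delta$. This covector generates a circle action over a piece $D^2\times[0,1]$ of the tube around the edge. Modify $s_0$ there by one full turn of the action as the last coordinate runs through $[0,1]$. We get a section over $V$ with class $z$ on $V-\Delta$. By homotopy extension it extends to a section $s$ over $B$ with class $z$ on $B_0$.

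The Poincar\'e dual of $[s(B)]-[s_0(B)]$ lies in $H^3_0(X_\cT)$. Its image in $H^1(B_0,\Lambda^*)$ is determined by the restriction to a $1$-skeleton of $B_0$. Make $s$ and $s_0$ agree at the vertices of this skeleton. Over each edge they then differ by a loop in the fibre, and these loops form a cocycle representing $z$. So the image is $\pm z$.
\end{proof}

\section{Simultaneous resolutions and smoothings}\label{refinements}

\subsection{Lifts.}
In this paragraph and the next, $B$ has any dimension $n$. Suppose we are given, for each wall $\rho$ cooriented from $\sigma$ to $\sigma'$:
\begin{itemize}
\item a rational affine function $h_\rho$ on $\rho$;
\item a finite set of gluings $m$ with convex hull $M_\rho$;
\item for each such $m$, a rational affine extension $h_{\rho,m}$ of $h_\rho$ to the chart $m$.
\end{itemize}
The functions change sign with the coorientation. Assume that
\begin{itemize}
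\item[(L1)] on each cell of codimension two, the $h_\rho$ of the walls around it sum to zero.
\end{itemize}
Then the maps $(x,u)\mapsto(x,u+h_\rho(x))$ glue the products $\sigma\times\R$ to a bundle of affine lines over $B$. Let $\tilde\tau$ be its part over a cell $\tau$. Put $c_\rho(m)=dh_{\rho,m}(\xi)$ and define, in the coordinates of $\sigma'\times\R$,
\[ P_\rho=\conv\{(m,c_\rho(m))\}+\R_{\geq0}(0,1). \]
Reversing the coorientation replaces $c_\rho(m)$ by $c_\rho(m)-dh_\rho(m)$, which describes the same vector in the coordinates of $\sigma\times\R$. So $P_\rho$ is a polyhedron in $\tilde\rho$, well defined up to translation. For $\tau\subset\rho$, let $P_{\rho,\tau}$ be the part of $P_\rho$ over the face of $M_\rho$ determined by $\tau$. It is parallel to $\tilde\tau$. Put
\[ P^\tau=\sum_{\rho\supset\tau}P_{\rho,\tau}, \]
where for maximal $\tau$ the empty sum is the upward ray.

\begin{defi}
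These data form a \emph{lift} of $B$ if, in addition to (L1):
\begin{itemize}
\item[(L2)] all the points $(m,c_\rho(m))$ are vertices of $P_\rho$;
\item[(L3)] whenever $\tau$ has codimension two and a vertex of $P^\tau$ is the sum of the vertices over gluings $m_\rho$, these gluings have no monodromy around $\tau$, and $\sum_{\rho\supset\tau}h_{\rho,m_\rho}=0$.
\end{itemize}
\end{defi}

Condition (L3) is a tropical analogue of the compatibility of slab functions in \cite{GS1,GS2}. Notice that lifts do not involve $\phi$.

We say that a refinement is \emph{adapted} to a lift if there are polyhedra $E_\tau\subset\tilde\tau$ with the following properties. Each $E_\tau$ is the epigraph of a convex piecewise affine section over $\tau$, and its part over a face $\tau'$ is $E_{\tau'}$. The bounded faces of the $E_\tau$ project to the cells of $\cP'$. The normal fan of $E_\rho$ refines that of $P_\rho$. The gluing of $\rho$ at a vertex $w$ of $\cP'$ is given by the vertex of $P_\rho$ corresponding to $w$.

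In this situation the monodromy polytope of a new wall in $\rho$ is the projection of the corresponding face of $P_\rho$. So the lift prescribes how the singularities break up.

\subsection{The construction.}

\begin{thm}\label{lifts}
Let $B$ be a positive polarized tropical manifold of any dimension. Every lift has an adapted refinement, and every refinement is adapted to a lift.
\end{thm}

\begin{proof}
{\it Step 1: the subdivision.} Let a lift be given. Let $M^\tau$ be the projection of $P^\tau$, placed in the tangent space of $\tau$. By positivity and Lemma \ref{summand}, for small rational $\epsilon>0$ we can write
\[ \tau=\epsilon M^\tau+G^\tau \]
for all $\tau$, where $G^\tau$ is a polytope with the same normal fan as $\tau$. By induction on the dimension, we construct compatible rational epigraphs $E_\tau$ having $\epsilon P^\tau$ as a Minkowski summand.

Over a vertex take any rational upward ray. Now let $\tau'$ be a proper face of $\tau$. The corresponding face of $P^\tau$ is $\sum_{\rho\supset\tau}P_{\rho,\tau'}$, and this is a summand of $P^{\tau'}$. By induction
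\[ E_{\tau'}=\epsilon\sum_{\rho\supset\tau}P_{\rho,\tau'}+F_{\tau'} \]
for a unique epigraph $F_{\tau'}$. It lies over the face of $G^\tau$ corresponding to $\tau'$. By uniqueness the $F_{\tau'}$ are compatible with passing to faces. Hence their convex hull $F$ is an epigraph over $G^\tau$, and its parts over the proper faces are the $F_{\tau'}$. Put $E_\tau=\epsilon P^\tau+F$. This completes the induction. Let $\cP'$ consist of the projections of the bounded faces of the $E_\tau$.

\medskip
{\it Step 2: the fan structures.} Let $w$ be a vertex of $\cP'$ in the interior of $\tau$. For $\rho\supset\tau$ it determines a vertex of the summand $\epsilon P_\rho$ of $E_\rho$, hence a gluing $m_\rho(w)$. This vertex can be computed in any face of $E_\rho$ containing $w$. If $\tau''\supset\tau$ has codimension two, then $\epsilon P^{\tau''}$ is a summand of $E_{\tau''}$. So the gluings $m_\rho(w)$ with $\rho\supset\tau''$ come from a vertex of $P^{\tau''}$, and by (L3) they have no monodromy around $\tau''$.

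Loops around such cells generate the local fundamental group of the complement of the codimension two skeleton. So the gluings define a map from the tangent cone at $w$ to $\R^n$, which is unimodular on each maximal cell. The $m_\rho(w)$ differ from the gluings at a vertex of $\tau$ by elements of $\Lambda_\tau$. Hence this map commutes with translations along $\tau$, and induces the old fan structure $\Sigma_\tau$ on the quotient. It is therefore a homeomorphism. We take it as the fan structure at $w$. At a vertex of $\cP$ it is the old one.

If $[w,w']$ is an edge of $\cP'$ in $\rho$, then $m_\rho(w')-m_\rho(w)\in\R_{\geq0}(w'-w)$, because $\epsilon P_\rho$ is a summand of $E_\rho$. So $w$ and $w'$ induce the same quotient fan along any edge $[w,w']$ of $\cP'$. It follows that all vertices of a cell of $\cP'$ induce the same quotient fan. The same formula shows that the new structure is positive.

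\medskip
{\it Step 3: the polarization.} Let $\psi_\sigma$ be the function with epigraph $E_\sigma$, so that $\psi_{\sigma'}=\psi_\sigma+h_\rho$ on $\rho$. By (L3) there are affine functions $a_\sigma$ in the chart at $w$ with $h_{\rho,m_\rho(w)}=a_{\sigma'}-a_\sigma$. The functions $\psi_\sigma-a_\sigma$ define a continuous piecewise affine function $\psi_w$ near $w$.

Along a new wall interior to $\sigma$, the kink of $\psi_w$ is that of $\psi_\sigma$. It is positive and independent of $w$. Along a new wall $\rho'\subset\rho$, formula (\ref{kink}) gives the kink
\begin{equation}\label{newkink}
d\psi_\sigma(\xi)+d\psi_{\sigma'}(\xi')+c_\rho(m_\rho(w))-\inner{y}{m_\rho(w)},\qquad y=d\psi_{\sigma'}|_{\rho'}.
\end{equation}
For all $w\in\rho'$ the corresponding vertex of $P_\rho$ lies on the supporting hyperplane of slope $y$. So (\ref{newkink}) is also independent of $w$.

Let $\phi_w$ be the pullback of the function induced by $\phi$ on $\Sigma_\tau$. It has kink $k_\rho$ along the new walls inside $\rho$, and kink zero along the others. For large $R$, the functions $R\phi_w+\psi_w$ have matching positive kinks along all walls of $\cP'$. A multiple of them is a polarization. This gives an adapted refinement.

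\medskip
{\it Step 4: the converse.} Let $(B',\cP',\phi')$ be a refinement. On each maximal cell $\sigma$ of $\cP$, the polarization $\phi'$ is represented by a convex function $\psi_\sigma$. Near a vertex $w$ of $\cP'$, the difference $\psi_\sigma-\phi'_w$ extends to an affine function $a_{w,\sigma}$ in the chart at $w$. Put $h_{\rho,w}=a_{w,\sigma'}-a_{w,\sigma}$. The function $h_\rho=\psi_{\sigma'}-\psi_\sigma$ on $\rho$ agrees with $h_{\rho,w}$ on the star of each $w$, so it is affine. Clearly (L1) holds, and the $\psi_\sigma$ define compatible epigraphs $E_\tau$.

Let $m_\rho(w)$ be the gluing at $w$, and put $p(w)=(m_\rho(w),dh_{\rho,w}(\xi))$. The kinks of $\phi'$ match. So (\ref{newkink}) shows that the points $p(w)$, for $w$ in a wall $\rho'\subset\rho$, lie on a hyperplane parallel to the face of $E_\rho$ over $\rho'$. Together with the positivity of $B'$, this shows that $p$ satisfies the hypothesis of Lemma \ref{summand} for $E_\rho$.

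Thus the $p(w)$ are the vertices of a polyhedron $P_\rho$ whose normal fan is refined by that of $E_\rho$. In particular $h_{\rho,w}$ depends only on $m_\rho(w)$, and (L2) holds. A generic linear form on $\rho$ is maximal at a vertex of $\cP$, so $P_\rho$ projects onto $M_\rho$. Finally every vertex of $P^\tau$ comes from a vertex $w$ of $E_\tau$, and there (L3) holds by construction.
\end{proof}

\subsection{Proof of the Main Theorem.}

\begin{prop}\label{realize}
Let $B$ be oriented of dimension $3$ with $b_1(B)=0$. A splitting $\cT$, smooth or not, is realized by a refinement if and only if some Cartier cycle has positive degree at every exceptional segment.
\end{prop}

\begin{proof}
Let $z$ be such a cycle. On each wall choose a rational affine function $h_\rho$ whose differential is the common restriction of the weights. By the balancing condition, the sum of the $h_\rho$ around an edge is constant on that edge. These constants form a $2$-cochain on the dual cell complex. It is closed, since at a vertex $v$ each value $h_\rho(v)$ occurs twice with opposite signs. As $H^2(B,\Q)=0$, we can add constants to the $h_\rho$ so that (L1) holds. Let $h_{\rho,m}$ be the extension of $h_\rho$ with differential $z_{\rho,m}$.

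The heights $c_\rho$ are strictly convex with respect to $\cT_\rho$. This follows from the degrees of type I if $\dim M_\rho=2$, and from those of type II if $\dim M_\rho=1$. So (L2) holds, and $P_\rho$ induces $\cT_\rho$. The slopes of $P_{\rho,\omega}$ are the levels of the legs in $\rho$ which end on $\omega$. Since $t_1<\dots<t_r$, the vertices of $P^\omega$ correspond to the intervals of $\omega$. Hence (L3) follows from the definition of $B_\cT$ and the balancing condition.

Take an adapted refinement. Its discriminant meets $\rho$ in the part of the dual graph of $\cP'|_\rho$ across which the gluing changes. The dual graph is modeled on the corner locus of the support function of $E_\rho$, and this part on the corner locus for $P_\rho$. So it is a graph dual to $\cT_\rho$, with the prescribed gluings on its regions. The legs of level $t_i$ end on the unique edge of $\cP'$ in $\omega$ over which $E_\omega$ has slope $t_i$. Thus the refinement realizes $\cT$.

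Conversely, a refinement realizing $\cT$ is adapted to a lift. Put $z_{\rho,m}=dh_{\rho,m}$ and clear denominators. Each region and each interval contains a vertex of $\cP'$, so $z$ is defined on all regions and is balanced. The two-dimensional bounded faces of $P_\rho$ project to the two-dimensional monodromy polygons of the new walls, and these are the cells of $\cT_\rho$. Every leg ending at $x_i$ has as its level the slope of $E_\omega$ over $x_i$. The $x_i$ lie on distinct edges of $\cP'$, so these slopes increase strictly. Hence $z$ is Cartier and has positive degrees.
\end{proof}

We can now prove the Main Theorem. By Theorem \ref{bochner} we have $b_1(B)=0$. By Gordan's alternative, finitely many vectors satisfy no non-trivial non-negative relation if and only if some linear form is positive on all of them. So (a), (b) and (c) are equivalent by Theorem \ref{lattices}. Proposition \ref{realize} and Lemma \ref{local}(iii) show that (a) and (d) are equivalent. \qed

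\section{Tropical conifolds}\label{conifolds}

Let $B$ be an oriented tropical conifold \cite[Definition 6.3]{CBM}, with a non-empty set $N$ of nodes. Each $M_\rho$ and $\check M_\omega$ is then a point, a primitive segment, a unimodular triangle or a unit parallelogram. The parallelograms are the nodes: negative ones in walls and positive ones on edges. So $B$ is the manifold associated to the trivial splitting, and $b_1(B)=0$ by Theorem \ref{bochner}.

A node can be split in two ways, by choosing a diagonal or an order of the two summands. Either choice creates one exceptional segment. Fix a smooth splitting $\cT$, so that $\cE=N$. By \cite[\S 5 and \S 6.5]{CBM}, which builds on \cite{G3}, the manifold $X_\cT$ is the smoothing of the topological conifold $X_B$, and $\check X_\cT$ is a small resolution of $X_{\check B}$. The modifications take place over small balls $U_p$ around the nodes.

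\subsection{Degrees at nodes.}

\begin{lem}\label{unit}
\begin{itemize}
\item[i)] Splitting nodes does not change the group $H(B)$. So each class has a degree at each node. This degree changes sign with the choice of splitting, and it vanishes exactly when the class is Cartier at the unsplit node.
\item[ii)] A tropical $2$-cycle in $\check B$ in the sense of \cite[Definition 7.2]{CBM} defines a class in $H(B)$. Its degree is $\pm1$ at the nodes which it contains and $0$ at the others.
\end{itemize}
\end{lem}

\begin{proof}
(i) Before splitting, $U_p-\Delta$ retracts onto the punctured sphere $\partial U_p-\Delta$. Lemma \ref{local} gives the same description of $H(U_p)\cong\Z$ before and after splitting. It is given by the mixed difference of the four heights, or by the difference between the levels of the two pairs of opposite legs. The invariant covectors on $U_p-\Delta$ are also unchanged. The claims follow from the Mayer-Vietoris sequence.

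(ii) By conditions (c) and (g) of that definition, the surface and its vector field form a Borel-Moore cycle in $B_0$. By (h) its class vanishes on meridians. Near a node which it contains, the surface is a half disc bounded by two legs, and its weight generates a constant subsystem $\Z\subset\Lambda^*$. A class in $H^1(U_p-\Delta,\Z)$ is determined by its values on meridians. So up to sign the local class depends only on the two legs. By (e) and (f), they are adjacent if $p$ lies in a wall of $B$, and opposite if $p$ lies on an edge. Thus we may replace the surface by one region, or by two opposite regions along one interval, with weights $\pm\nu_\rho$. In both cases the degree is $\pm1$.
\end{proof}

\subsection{Good relations.}
Let $K(\check B)\subset\Z^N$ be the lattice of degree vectors of weighted cycles. The notation recalls that these are cycles in $\check B$. Exchanging the roles of $B$ and $\check B$ gives a second lattice $K(B)$.

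\begin{thm}\label{nodes}
Let $B$ be a closed connected oriented tropical conifold. For suitable orientations of the spheres, $K(\check B)$ is equal to each of the following:
\begin{itemize}
\item[a)] the lattice of relations among the vanishing cycles in the integral homology of the smoothing of $X_{\check B}$;
\item[b)] the lattice of relations among the exceptional curves in the integral homology of any small resolution of $X_B$.
\end{itemize}
A set $N'\subset N$ is the support of a vector of this lattice if and only if some refinement of $B$ splits exactly the nodes of $N'$. In that case its Legendre dual resolves exactly these nodes of $\check B$.
\end{thm}

\begin{proof}
We first identify $C_p$ and $L_p$. Collapse the exceptional curve in $\check f^{-1}U_p$, or the vanishing sphere in $f^{-1}U_p$. We obtain the preimage of $U_p$ in the conifold, which has the homology of the fibre $F$ over $p$. In the models of \cite[\S 5]{CBM}, $F$ is obtained from a smooth fibre $T^3$ in one of two ways. Either a subtorus $T^2$ is collapsed to a point, or $S^1\times(S^1\vee S^1)$ is collapsed to $S^1\vee S^1$. In both cases the homology of the collapsed set injects into that of $T^3$. By Mayer-Vietoris, $H_k(T^3)\to H_k(F)$ is onto for $k=2,3$. So the sphere generates the local homology modulo that of a smooth fibre. Suitably oriented, it represents $C_p$ or $L_p$.

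Next let $Y$ be a conifold with a small resolution $\hat Y$ and smoothing $\tilde Y$. Let $W$ be the complement of conical neighborhoods of the nodes, so that $\partial W$ is a union of copies of $S^2\times S^3$. By the exact sequences of pairs and Lefschetz duality, the relations among the vanishing cycles in $\tilde Y$ and among the exceptional curves in $\hat Y$ are, respectively, the images of
\begin{equation}\label{boundary}
H^2(W)\to H^2(\partial W)=\Z^N\qquad\text{and}\qquad H^3(W)\to H^3(\partial W)=\Z^N.
\end{equation}
The maps $H^2(\hat Y)\to H^2(W)$ and $H^3(\tilde Y)\to H^3(W)$ are onto, because $H^3(\hat Y,W)$ and $H^4(\tilde Y,W)$ vanish by the Thom isomorphism.

So the lattice (a) consists of the vectors $(\inner{D}{C_p})$ with $D\in H^2(\check X_\cT)$. The lattice (b) consists of the periods of classes $Z\in H^3(X_\cT)$ on the vanishing spheres. The section of $X_B$ avoids the nodes. Its Poincar\'e dual in $X_\cT$ therefore vanishes on the spheres, and has value $\pm1$ on a fibre. Hence we may restrict to $Z\in H^3_0(X_\cT)$. Theorem \ref{lattices} now shows that both lattices equal $K(\check B)$.

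Finally, suppose that the degrees of a cycle have support $N'$. Split each node of $N'$ in the way which makes the degree positive, and leave the other nodes alone. By Lemma \ref{unit}(i) the cycle is Cartier for this splitting, so Proposition \ref{realize} gives the refinement. The same two results give the converse.
\end{proof}

With Lemma \ref{unit}(ii), the first statement contains \cite[Theorem 7.3]{CBM}. It also shows that $\omega$-related and $\C$-related are equivalent. The second statement shows that both are equivalent to the existence of a tropical resolution.

\begin{cor}\label{always}
Up to changing signs of coordinates, $K(B)\otimes\Q$ and $K(\check B)\otimes\Q$ are orthogonal complements in $\Q^N$. Every closed connected oriented tropical conifold can be turned into a smooth polarized tropical manifold, by smoothing some of its nodes and then resolving the others.
\end{cor}

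\begin{proof}
The two lattices are the images in (\ref{boundary}) for $Y=X_B$. By Lefschetz duality each image is the annihilator of the other over $\Q$; compare \cite{STY,LLW}. Now split the nodes in the support of a generic vector of $K(\check B)$, and call the refinement $B'$. By Lemma \ref{unit}(i), all cycles have degree zero at the remaining nodes. So $K(\check B')=0$ and $K(B')$ has full rank. Theorem \ref{nodes}, applied to $\check B'$, removes all these nodes.
\end{proof}

\section{An example}\label{example}

\begin{thm}\label{counter}
There is a tropical conifold $A\cong S^3$ with $48$ nodes for which $K(A)\otimes\Q$ is spanned by a vector with forty entries $\pm1$ and eight entries $\pm2$. The set of all nodes is $\omega$-related and $\C$-related, and it can be tropically resolved. No tropical $2$-cycle in $A$ in the sense of \cite{CBM} contains a node. Hence \cite[Conjecture 8.3(i)]{CBM} is false.
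\end{thm}

\subsection{The conifold.}
Let $B$ be the boundary of $[-1,1]^4$, decomposed into its faces. The fan structure at a vertex $v$ is the projection to $\R^4/\R v$, as in \cite{G4}. It gives the fan of $\PP^3$, and we take all $k_\rho=1$. For $\rho=\{x_3=x_4=1\}$ take $\xi=(0,0,-1,0)$ and $\xi'=(0,0,0,-1)$. The projection along a lattice point $x\in\rho$ then has gluing $(x_1,x_2)$. So $B$ is positive, we may identify $M_\rho$ with $\rho$, and each $\check M_\omega$ is twice a unimodular triangle $Q$.

For $k<l$ and $a,b=\pm1$, let $F_{kl}^{ab}$ be the face $\{x_k=a,\ x_l=b\}$. Let $\cF$ consist of the twelve faces
\[ F_{12}^{++},\ F_{12}^{+-};\qquad F_{13}^{-+},\ F_{13}^{--};\qquad F_{kl}^{++},\ F_{kl}^{--}\quad(kl=14,23,24,34). \]
Define a splitting as follows. Write each $\check M_\omega$ as $Q+Q$. Cut each face into four unit squares. If the face is not in $\cF$, cut these squares further along the diagonals through the center of the face.

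Let $g$ be an integer function on the lattice points of the $2$-skeleton. Give the region $x$ of $\rho$ the weight which vanishes on $\Lambda_\rho$ and has height $g(x)$. The three conormals around an edge sum to zero, so this is a weighted cycle $z(g)$. Its levels are the increments of $g$ along the edges. Take for $g$ the function $R|x|^2$, lowered by $1$ at the centers of the faces not in $\cF$. For large $R$ the cycle $z(g)$ is Cartier and has positive degrees. By Proposition \ref{realize} the splitting is realized by a refinement $A$. It is a tropical conifold, whose nodes are the $48$ unit squares in the faces of $\cF$.

\subsection{Proof of Theorem \ref{counter}.}
The degree of a cycle at a node $p$ is, up to sign, the mixed difference $D_p$ of its heights on the unit square. We take all differences in the direction of increasing coordinates, and we allow rational weights. We determine the relations $\sum\lambda_pD_p=0$ which hold for all cycles.

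\medskip
{\it Step 1: sums over faces.} Let $D(F)$ be the mixed difference of the heights at the corners of a face $F$. It is the sum of those of its four squares. We claim that the vectors $(D(F))$ which occur are exactly those of the form
\begin{equation}\label{param}
D(F_{kl}^{ab})=s_{kl}+a\,u_l+b\,u_k+ab\,q,\qquad s_{kl},\,u_l,\,q\in\Q.
\end{equation}
All of these occur for $z(g)$ with $g$ a multilinear polynomial.

For an arbitrary cycle, fix a facet $\{x_l=b\}$ and coorient its six faces inwards. The increments of the heights along an edge are levels. By Lemma \ref{local}(ii) they are the same for the two faces containing that edge. So, up to constants, the heights on the six faces come from one function on the boundary of the facet. Hence the difference of $D$ between opposite faces of the facet is the same number $T_l^b$ for all three pairs. Now $T_l^+-T_l^-=\sum_{a,b}ab\,D(F_{kl}^{ab})=T_k^+-T_k^-$. We can therefore write $T_l^\pm=2(u_l\pm q)$, and (\ref{param}) follows.

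\medskip
{\it Step 2: relations which are constant on faces.} Since $s_{kl}$ is arbitrary, such a relation involves each of the six pairs in $\cF$ only through the difference $2\delta_{kl}$ of its two values of $D$. By (\ref{param}),
\[ \delta_{12}=u_1+q,\qquad\delta_{13}=u_1-q,\qquad\delta_{kl}=u_k+u_l\quad(kl=14,23,24,34). \]
These six forms span all linear forms in $u_1,\dots,u_4,q$. So up to scale they satisfy just one relation, namely
\begin{equation}\label{therel}
\delta_{12}+\delta_{13}-2\delta_{14}-\delta_{23}+\delta_{24}+\delta_{34}=0.
\end{equation}
It involves all twelve faces.

\medskip
{\it Step 3: there are no other relations.} Let $F\in\cF$ have coordinates $x_i,x_j$. Let $\lambda^{\alpha\beta}$ be the coefficient of the square on which these have signs $\alpha,\beta$. Apply the relation to $z(g)$, with $g$ the indicator function of the center of $F$. We find that $\mu_i(F)=\lambda^{+\beta}-\lambda^{-\beta}$ does not depend on $\beta$. Put $\mu_i(F)=0$ for $F\notin\cF$.

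Let $\Gamma_i$ be the graph whose vertices are the edges of $B$ parallel to the $x_i$-axis, and whose edges are the faces parallel to it. Orient each face by its other coordinate. Taking for $g$ the indicator functions of the midpoints of these edges of $B$, we see that $\mu_i$ is a $1$-cycle of $\Gamma_i$. For any $g$, the cochain $F\mapsto D(F)$ on $\Gamma_i$ is the coboundary of the increment of $g$ along the edges. Hence $\sum_F\mu_i(F)D(F)=0$ for all vectors (\ref{param}). This relation involves at most six faces of $\cF$, so $\mu_i=0$ by Step 2. Thus $\lambda$ is constant on each face.

\medskip
{\it Step 4: conclusion.} By Corollary \ref{always}, the space $K(A)\otimes\Q$ is spanned, up to signs of coordinates, by the coefficients of (\ref{therel}). These are $\pm2$ at the eight nodes of $F_{14}^{++}$ and $F_{14}^{--}$, and $\pm1$ at the other forty. By Theorem \ref{nodes} applied to $\check A$, the set of all nodes is $\omega$-related and $\C$-related, and it can be resolved. By Lemma \ref{unit}(ii), a tropical $2$-cycle of \cite{CBM} through a node would give a non-zero vector of $K(A)$ with entries in $\{0,\pm1\}$. There is no such vector. So no non-empty set of nodes of $A$ is related. \qed

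\end{document}
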